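\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dif}{\mathrm{d}}

\title{Stochastic Online Correlated Selection from Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the guarantees of Chen, Huang, and Sun (FOCS 2024) for Stochastic Online Correlated Selection (SOCS).
\begin{itemize}
\item \emph{Online Stochastic Matching:} Their main theorem, a convergence rate that yields the ratio $0.69$ under non-IID arrivals, follows from an invariant about two vertices at a time. No induction over all subsets of vertices is needed.
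\item \emph{Random-Order and Query-Commit Matching:} The ratio $0.705$ follows by comparing an arrival order with its reverse.
\item \emph{AdWords and Display Ads:} One lemma gives $0.634$ for Stochastic AdWords, $0.644$ for Stochastic Display Ads, and $0.504$ for adversarial AdWords. It uses neither negative association nor a numerical solver.
\end{itemize}
\end{abstract}

\section{Introduction}

An advertising platform has to place each impression before it sees the next one. It has forecasts of its traffic, but they vary over the day. The \emph{non-IID model} of online matching captures this by drawing each item independently from its own known distribution. A natural approach is to solve a linear program (LP) in advance and round its solution online. Independent rounding is $(1-\frac1e)$-competitive.

Chen, Huang, and Sun~\cite{CHS} introduced \emph{Stochastic Online Correlated Selection} (SOCS) to do better. They measure a rounding algorithm by its \emph{convergence rate} $g$: an agent with fractional allocation $y$ should miss at most a $g(y)$ fraction of its full value in expectation. Their main theorem is the rate for unweighted and vertex-weighted matching, which appears below as Theorem~\ref{thm:main}. We give a simpler proof of it, and also of their other four headline results (Table~\ref{tab}). The only outside result that our guarantees rely on is the description of the vertices of a polymatroid, used in the query-commit reduction.

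\begin{table}[h]
\centering
\caption{Summary of Results}\label{tab}
\begin{tabular}{lllll}
\toprule
Problem & \cite{CHS} & Here & Rate compared with \cite{CHS} & Theorem\\
\midrule
Non-IID matching & $0.69$ & $0.69$ & identical & \ref{thm:main}\\
Random-order, query-commit & $0.705$ & $0.705$ & identical & \ref{thm:ro}\\
Stochastic AdWords & $0.6338$ & $0.634$ & at least as good at every $y$ & \ref{thm:adwords}\\
Stochastic Display Ads & $0.644$ & $0.644$ & identical & \ref{thm:display}\\
Adversarial AdWords & $0.504$ & $0.504$ & a different, explicit function & \ref{thm:ocs}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Results and Techniques: Unweighted and Vertex-Weighted Matching}

Each item shortlists two vertices. If $j$ is shortlisted and stays unmatched, then its competitor $\ell$ was unmatched too. The analysis in~\cite{CHS} therefore bounds the survival probability of a set $S\ni j$ through that of $S\cup\{\ell\}$. The sets keep growing, and the induction runs over all of them.

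Our observation is that $\ell$ can \emph{replace} $j$. With a suitable normalization, a pair $\{j,k\}$ is controlled by the pair $\{\ell,k\}$, so the induction closes on pairs. It reduces to the statement that $\E[M_jM_k]\le 1$ for certain scores $M_j$. We need no recurrence for subsets, no surrogate types, and no separate theory of two-way instances.

The algorithm, the use of AM--GM, the scalar recurrence in Lemma~\ref{lem:single}, and the way the LP enters in Lemma~\ref{lem:lp} come from~\cite{CHS}. The pair invariant and the reversal argument for random order are new here.

\subsection{Results and Techniques: AdWords and Display Ads}

Following~\cite{CHS}, which builds on~\cite{FHTZ}, each agent marks some items and receives exactly one of the first two that it marks. The original proofs treat the two problems separately. They use negative association, a decoupling lemma, Poisson comparisons, generating functions, and worst-case transformations of the instance. They also need a Converse Jensen Inequality for each problem, and a numerical optimization in the adversarial model.

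We mark an AdWords item with probability equal to its normalized bid, in place of using a threshold. A single bound (Lemma~\ref{lem:paired}) then covers all three applications. Its core is a two-term recurrence, which handles small bids through the second moment of the unspent budget and also measures the gain from marking. One Converse Jensen Inequality suffices, and it follows in a few lines from the LP lemma already used for matching. The trade-off between that inequality and large single steps is as in~\cite{CHS}.

\subsection{Related Works}

\paragraph{Online Stochastic Matching.}
Tang, Wu, and Wu~\cite{TWW} obtained $0.666$ in the non-IID model. Our way of drawing two choices is from~\cite{JL,HS}, and the Converse Jensen Inequality originates in~\cite{HS}. For IID arrivals, the optimal ratio $1-e^{1-e}$ was recently attained by D\"utting, Feldman, and Molina~\cite{DFM}, and with edge weights and free disposal by Afshinmehr and Ashuri~\cite{AA}. Those proofs rely on Poisson arrivals. We know of no proof of the non-IID guarantees other than that of~\cite{CHS}.

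\paragraph{Online Rounding.}
Exponential weights and inductions over subsets appear earlier in~\cite{Gao,HSY}. Ma, MacRury, and Stein~\cite{MMS} use an order and its reverse for contention resolution. For adversarial AdWords, Huang, Patton, Yang, and Zhao~\cite{HPYZ} now achieve the better ratio $0.530$, using negatively associated exponential clocks and numerical verification.

\section{Preliminaries}

\paragraph{Notations.}
Let $a^+=\max\{a,0\}$ and $m(a)=\min\{a,1-a\}$. We use the following form of $\tanh x\le x$:
\begin{equation}\label{eq:tanh}
1-x\le(1+x)e^{-2x}\qquad(x\ge0).
\end{equation}

\subsection{Model and Convergence Rate}

Items $t=1,\dots,T$ have independent types $i_t$, drawn from known distributions with finite supports. Each item is given to an offline agent on arrival. The benchmark $\OPT$ is the expected optimal total value in hindsight.
\begin{itemize}
\item In \emph{matching}, agent $j$ earns $w_j$ if it receives a neighboring item.
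\item In \emph{Display Ads}, it earns the largest weight $w_j^t$ among its items.
\item In \emph{AdWords}, it earns $B_j\min\{1,\sum_t b_j^t\}$, with the sum over its items. Here $b_j^t\in[0,1]$ is its bid, truncated at the budget $B_j$ and divided by $B_j$.
\end{itemize}
A \emph{fractional allocation} gives agent $j$ a share $\mu_j^t\ge0$ of item $t$, which in matching is zero for non-neighbors. Shares, weights, and bids are functions of $t$ and $i_t$. A dummy agent $\bot$ with no value takes the remainder, so that $\sum_j\mu_j^t=1$.

Fix an agent $j\ne\bot$ and, in Display Ads, a level $w>0$. In the three problems let $\beta^t$ be $1$, $\mathbf 1[w_j^t\ge w]$, and $b_j^t$, respectively. Define
\[
y=\sum_t\E[\beta^t\mu_j^t],\qquad L=\Big(1-\sum_{t\text{ given to }j}\beta^t\Big)^+ .
\]
The agent earns $w_j(1-L)$, $\int_0^\infty(1-L)\,\dif w$, or $B_j(1-L)$. Its \emph{fractional value} is the same expression with $y$ in place of $1-L$. A rounding algorithm has \emph{convergence rate} $g$ if $\E L\le g(y)$ for every agent and level.

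\subsection{Linear Program Relaxation}

Call a sequence of functions $z^t=z^t(i_t)\in[0,1]$ \emph{feasible} if, for all sets of types $S_1,\dots,S_T$,
\begin{equation}\label{eq:lp}
\sum_t\E\big[z^t\,\mathbf 1[i_t\in S_t]\big]\le1-\prod_t\Pr[i_t\notin S_t].
\end{equation}
In particular, $\sum_t\E z^t\le1$. A fractional allocation is \emph{feasible} if, for every $j\neq\bot$, the sequence $(\mu_j^t)_t$ is feasible, or in AdWords the sequence $(b_j^t\mu_j^t)_t$. The first condition is the matching LP of~\cite{GKS,CHS}. The second is implied by the AdWords LP of~\cite{CHS}, so our theorems apply to all solutions of their LPs.

Some feasible allocation has total fractional value $\OPT$. To see this, take an offline optimum. In matching and Display Ads, keep at most one item per agent. In AdWords, scale down each agent's items so that its bids fit its budget. Let $\mu_j^t$ be the expected amount of item $t$ given to $j$, conditional on $i_t$. The left side of~\eqref{eq:lp} is then the mean of a variable that is at most $1$ and vanishes unless some $i_t\in S_t$.

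Hence a rate with $1-g(y)\ge\Gamma y$ on $[0,1]$ gives a $\Gamma$-competitive algorithm. The next lemma extracts what we need from~\eqref{eq:lp}. Let
\[
H(y)=\max_{0\le r\le y}(1-r)e^{2r}=
\begin{cases}(1-y)e^{2y}&y\le\frac12,\\ e/2&y\ge\frac12.\end{cases}
\]

\begin{lemma}\label{lem:lp}
Let $(z^t)$ be feasible, $x_t=\E z^t$, and $h_t=e^{2x_t}\,\E(1-2z^t)^+$. For every set $K$ of steps,
\[
\prod_{t\in K}h_t\le H\Big(\sum_{t\in K}x_t\Big).
\]
\end{lemma}

\begin{proof}
Let $p_t=\Pr[z^t>\frac12]$ and $r_t=\E\big[z^t\mathbf 1[z^t>\frac12]\big]\le x_t$. Then
\[
\E(1-2z^t)^+=1-p_t-2(x_t-r_t)\le(1-p_t)e^{-2(x_t-r_t)},
\]
so $h_t\le(1-p_t)e^{2r_t}$. With $r=\sum_{t\in K}r_t$, Constraint~\eqref{eq:lp} gives $\prod_{t\in K}(1-p_t)\le1-r$. The product of the $h_t$ is thus at most $(1-r)e^{2r}$.
\end{proof}

\subsection{Two Choices}

When item $t$ arrives, divide a circle of circumference $1$ into arcs of lengths $\mu_j^t$. The \emph{choices} $A_t$ and $A_t'$ are the owners of a uniformly random point and of its antipode. They are independent of the earlier steps. Given the type,
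\begin{equation}\label{eq:choices}
\begin{gathered}
\Pr[A_t=j]=\Pr[A_t'=j]=\mu_j^t,\\
\Pr[j\notin\{A_t,A_t'\}]=(1-2\mu_j^t)^+,\qquad
\Pr[A_t=j\ne A_t']=m(\mu_j^t).
\end{gathered}
\end{equation}

\section{Unweighted and Vertex-Weighted Matching}

\subsection{SOCS from a Pair Invariant}

Let $x_j^t=\E\mu_j^t$ and $Y_j^t=\sum_{t'\le t}x_j^{t'}$. Let $U_j^t$ indicate that $j$ is unmatched after step $t$. The \emph{score} of $j$ is $M_j^t=U_j^t\,e^{Y_j^t}$, and $M_\bot^t=0$.

\begin{tcolorbox}
\textbf{Squared-Score Rounding}\\[1ex]
Match item $t$ to one of its two choices, with probability proportional to the square of that choice's score after step $t-1$. If both scores are zero, discard the item.
\end{tcolorbox}

\begin{theorem}[Main theorem]\label{thm:main}
For every feasible allocation, Squared-Score Rounding has convergence rate
\[
g(y)=e^{-2y}\Big(1+\int_0^yH(r)\,\dif r\Big)=
\begin{cases}
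\frac14\big(e^{-2y}+3-2y\big)&0\le y\le\frac12,\\[.5ex]
e^{-2y}\big(\frac{1+e}4+\frac e2y\big)&\frac12\le y\le1.
\end{cases}
\]
\end{theorem}

This function is continuously differentiable. Its second derivative is $e^{-2y}$ on the first piece and $(1-e+2ey)e^{-2y}$ on the second. So it is convex, and $1-g(y)\ge(1-g(1))y$.

\begin{corollary}
Non-IID vertex-weighted matching has an online algorithm with competitive ratio $1-\frac3{4e}-\frac1{4e^2}>0.69$.
\end{corollary}

When analyzing step $t$, we omit the superscript $t-1$ from $U$, $Y$, and $M$. Suppose the choices are $j\neq\bot$ and $\ell\ne j$. An unmatched $j$ stays unmatched only if $\ell$ wins. Reading $0/0$ as $0$, AM--GM gives
\begin{equation}\label{eq:swap}
e^{Y_j}\,\E\big[U_j^t\mid\text{history, choices}\big]
=U_j\cdot\frac{M_jM_\ell^2}{M_j^2+M_\ell^2}
\le\frac12\,U_jM_\ell .
\end{equation}
We apply this twice, first discarding the factor $U_j$ and then keeping it.

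\begin{lemma}[Pair Invariant]\label{lem:pair}
For all $t$ and all $j\ne k$, we have $\E[M_j^tM_k^t]\le1$.
\end{lemma}

\begin{proof}
We induct on $t$. The cases $t=0$ and $\bot\in\{j,k\}$ are trivial. Let $N$ count how many of $A_t,A_t'$ lie in $\{j,k\}$. We claim that
\[
e^{Y_j+Y_k}\,\E\big[U_j^tU_k^t\mid\text{choices}\big]\le1-N/2.
\]
If $N=0$, this is the induction hypothesis. If $N=2$, one of $j,k$ is matched by the end of the step, so the left side is zero. If $N=1$, say the choices are $j$ and $\ell\notin\{j,k\}$. Then $U_k^t=U_k$, and by~\eqref{eq:swap} the left side is at most $\frac12\E[M_\ell M_k]\le\frac12$.

Finally, the mean of $1-N/2$ is $1-x_j^t-x_k^t\le e^{-x_j^t-x_k^t}$.
\end{proof}

Now fix $j\neq\bot$, and define $x_t$ and $h_t$ as in Lemma~\ref{lem:lp} with $z^t=\mu_j^t$.

\begin{lemma}\label{lem:single}
We have $\displaystyle e^{2y}\,\E U_j^T\le1+\sum_tx_t\prod_{t'>t}h_{t'}$.
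\end{lemma}

\begin{proof}
Let $v_t=e^{2Y_j^t}\E U_j^t$, and consider $e^{2Y_j}\E[U_j^t\mid\text{choices}]$. It equals $v_{t-1}$ if neither choice is $j$, which has probability $q=\E(1-2\mu_j^t)^+$. It is zero if both choices are $j$. Since on average $2x_t$ of the choices are $j$, the remaining case has probability $2(1-x_t-q)$. In that case it is at most $\frac12\E[M_jM_\ell]\le\frac12$, by~\eqref{eq:swap} and Lemma~\ref{lem:pair}. Therefore
\[
v_t\le e^{2x_t}\big(qv_{t-1}+1-x_t-q\big)=h_t(v_{t-1}-1)+(1-x_t)e^{2x_t}.
\]
By~\eqref{eq:tanh}, $v_t-1\le h_t(v_{t-1}-1)+x_t$. Iterate this from $v_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lp} bounds the sum in Lemma~\ref{lem:single} by $\sum_tx_tH(y-Y_j^t)$. This is a lower Riemann sum for the nondecreasing function $H$ on $[0,y]$.
\end{proof}

If all shares lie in $\{0,\frac12\}$, then $h_t=e^{2x_t}(1-2x_t)\le1$. So Lemma~\ref{lem:single} also gives the two-way rate $(1+y)e^{-2y}$ of~\cite{CHS}.

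\subsection{Random-Order and Query-Commit Models}

In the \emph{random-order} model, the steps are permuted uniformly at random and the algorithm sees which step is current. It computes $Y_j$ from the steps seen so far. In the \emph{query-commit} model, each edge $(t,j)$ of a bipartite graph exists independently with a known probability $p_{tj}$. The algorithm queries edges one at a time and must match any queried edge that exists.

\begin{theorem}\label{thm:ro}
For every feasible allocation, Squared-Score Rounding in random order has convergence rate
\[
g(y)=e^{-2y}\Big(1+y\,\frac{1+H(y)}2\Big)=
\begin{cases}
\big(1+\frac y2\big)e^{-2y}+\frac12y(1-y)&0\le y\le\frac12,\\[.5ex]
e^{-2y}\big(1+(\frac12+\frac e4)y\big)&\frac12\le y\le1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:single} holds for each fixed order. Fix a step $t$. Let $P$ and $P'$ be the products of $\max\{h_{t'},1\}$ over the steps that arrive after and before $t$. Both are at least $1$, so Lemma~\ref{lem:lp} gives $P+P'\le1+PP'\le1+H(y)$. Reversing the order exchanges $P$ and $P'$. Hence $\E P\le(1+H(y))/2$.
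\end{proof}

\begin{corollary}
Vertex-weighted matching has competitive ratio $1-\frac1{4e}-\frac3{2e^2}>0.705$ in the random-order and query-commit models.
\end{corollary}

\begin{proof}
The rate is continuously differentiable. Its second derivative is $(2+2y)e^{-2y}-1\ge\frac3e-1$ on the first piece and $(2-e+(2+e)y)e^{-2y}$ on the second. So it is convex, and the ratio is $1-g(1)$.

For query-commit we recall the reduction of~\cite{CTT,GKS}. Treat the vertices on the unweighted side as items in random order, with neighborhoods as types. Given the order and the current matched set, let $q_j$ be the probability that our algorithm matches item $t$ to the unmatched vertex $j$. Then $q$ lies in the polymatroid of $f(S)=1-\prod_{j\in S}(1-p_{tj})$, that is, $q\geq0$ and $\sum_{j\in S}q_j\le f(S)$ for all $S$.

By Edmonds' theorem~\cite{Edm}, each vertex of this polytope comes from a sequence $j_1,\dots,j_k$. Its $j_a$-th coordinate is $f(\{j_1,\dots,j_a\})-f(\{j_1,\dots,j_{a-1}\})$, and its other coordinates are zero. These are exactly the matching probabilities obtained by querying the sequence until the first success. A random sequence therefore realizes $q$, and the matched set evolves with the same law. (We make no claim about the running time of this reduction.)
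\end{proof}

\section{AdWords and Display Ads}

\subsection{One Algorithm and One Bound}

Let $\kappa_j^t=b_j^t$ in AdWords and $\kappa_j^t=1$ in Display Ads.

\begin{tcolorbox}
\textbf{Paired Rounding}\\[1ex]
If $A_t=A_t'$, give item $t$ to that agent. Otherwise:
\begin{enumerate}
\item Mark the item with $A_t$ with probability $\kappa_{A_t}^t$.
\item If it is the second item marked with $A_t$, give it to $A_t'$ if the first such item went to $A_t$, and to $A_t$ otherwise. Call these two items a \emph{pair}.
\item In every other case, choose between $A_t$ and $A_t'$ with a fresh fair coin.
\end{enumerate}
\end{tcolorbox}

Fix an agent $j$ and a level, and drop the subscript $j$. Let $x_t=\E[\beta^t\mu^t]$, so that $y=\sum_tx_t$, and define
\begin{align*}
\sigma&=\sum_tx_t^2, &
d&=\sum_t\E\big[\beta^t(1-\beta^t)\mu^t\big],\\
\omega&=\frac12\sum_t\E\big[\kappa^t\beta^tm(\mu^t)\big], &
s&=\sum_t\E\big[\kappa^t(1-\beta^t)m(\mu^t)\big].
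\end{align*}
We write $d_t,\omega_t,s_t$ for the contributions of step $t$. Let $\pi=\big(1-\frac s{1-\sqrt\sigma}\big)^+$ if $\sigma<1$, and $\pi=0$ otherwise. Finally, let
\[
D(a)=1-(1+a)e^{-a}=a^2\int_0^1ve^{-av}\,\dif v .
\]
The function $D$ increases, $D(a)/a^2$ decreases, and $\frac{a^2}2(1-\frac{2a}3)\le D(a)\le\frac{a^2}2$.

\begin{lemma}\label{lem:paired}
For every fractional allocation, Paired Rounding satisfies $\E L\le e^{-y}(1-\delta)$, where
\[
\delta=\max\big\{1-e^{-\sigma/2},\ D(d),\ \pi D(\omega)\big\}.
\]
\end{lemma}

The three terms are the gains from large steps, from small bids, and from the agent's own pair. The last two come from the same recurrence.

\begin{lemma}\label{lem:rec}
Let $0\le c_t\le x_t$ and $x_t+c_t\le1$. Suppose that $W_0=P_0=1$ and
\[
P_t\le(1-x_t-c_t)P_{t-1},\qquad W_t\le(1-x_t-c_t)W_{t-1}+c_tP_{t-1}.
\]
Then $W_T\le e^{-y}\big(1-D(\sum_tc_t)\big)$.
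\end{lemma}

\begin{proof}
Let $y_t$ and $C_t$ be the partial sums of the $x_t$ and $c_t$. Clearly $P_t\le e^{-y_t-C_t}$. We show by induction that $W_t\le(1+C_t)e^{-y_t-C_t}$. The hypothesis gives
\[
W_t\le\big((1-x_t-c_t)C_{t-1}+1-x_t\big)e^{-y_{t-1}-C_{t-1}}.
\]
Now use $1-x_t-c_t\le e^{-x_t-c_t}$ and $1-x_t\le(1+x_t)e^{-2x_t}\le(1+c_t)e^{-x_t-c_t}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paired}]
We first note, as in~\cite{CHS}, that giving the two items of a pair independent coins cannot decrease $\E L$. Condition on the types, choices, marks, and all other coins. If $j$ is a choice for at most one item of the pair, nothing changes for $j$. Otherwise $j$ receives exactly one of them, each with probability $\frac12$. Independent coins keep the mean of $j$'s sum and spread it out, and $(1-a)^+$ is convex.

\paragraph{Large steps.}
Undo all pairs. Let $X_t=\beta^t$ if $j$ receives item $t$, and $X_t=0$ otherwise. These variables are independent with means $x_t$. Since $L\le\prod_t(1-X_t)$, we get $\E L\le\prod_t(1-x_t)\le e^{-y-\sigma/2}$.

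\paragraph{Small bids.}
With all pairs still undone, let $R_0=1$ and $R_t=(R_{t-1}-X_t)^+$, so that $R_T=L$. For $R,X\in[0,1]$,
\[
\big((R-X)^+\big)^2\le(1-X)^2R^2,\qquad (R-X)^+\le(1-X)^2R+X(1-X)R^2 .
\]
The second inequality holds because its right side is nonnegative and exceeds $R-X$ by $X(1-R)(1-R+XR)$. Moreover, $\E[X_t(1-X_t)]=d_t$ and $\E(1-X_t)^2=1-x_t-d_t$. So Lemma~\ref{lem:rec} applies with $W_t=\E R_t$, $P_t=\E R_t^2$, and $c_t=d_t$.

\paragraph{The agent's own pair.}
Now undo all pairs except the one marked with $j$. Declare item $t$ \emph{relevant} with probability $\beta^t$, using fresh randomness. Since $L\le\prod_{t\text{ given to }j}(1-\beta^t)$, it suffices to bound the probability that $j$ receives no relevant item.

Toss a fair coin between $A_t$ and $A_t'$ for every item, although the second item of $j$'s pair ignores its coin. Step $t$ is
\begin{itemize}
\item a \emph{hit} if the item is relevant and its coin selects $j$;
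\item a \emph{near miss} if the item is relevant and marked with $j$, and its coin selects $A_t'$;
\item a \emph{spoiler} if the item is irrelevant and marked with $j$.
\end{itemize}
These events are disjoint, and the steps are independent. By~\eqref{eq:choices}, their probabilities are $x_t$, $\omega_t$, and $s_t$, and $\omega_t\le x_t$.

Let $F$ be the event that $j$'s pair exists and both its items are relevant. It does not depend on the coins. On $F$, agent $j$ receives a relevant item. Outside $F$, the relevant items are decided by independent fair coins. Hence $\E L\le\Pr[\text{no hit, not }F]$. Also, $F$ occurs whenever there is no spoiler and there are at least two near misses.

We may assume $\sigma<1$. Given no hit, the probability of no spoiler is
\[
\pi'=\prod_t\Big(1-\frac{s_t}{1-x_t}\Big)\ge\pi,
\]
because $x_t\le\sqrt\sigma$. Conditioning further on no spoiler keeps the steps independent and only raises each one's probability of a near miss. Therefore
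\[
\E L\le(1-\pi')\Pr[\text{no hit}]+\pi'\,\Pr[\text{no hit, at most one near miss}].
\]
The first probability is at most $e^{-y}$. The second is at most $e^{-y}(1-D(\omega))$ by Lemma~\ref{lem:rec} with $c_t=\omega_t$. Here $P_t$ and $W_t$ are the probabilities that the first $t$ steps contain no hit and, respectively, zero or at most one near miss.
\end{proof}

The stochastic applications need a lower bound on $\omega$, which comes from Lemma~\ref{lem:lp}.

\begin{lemma}[Converse Jensen Inequality]\label{lem:cj}
If $z^t=\beta^t\mu^t$ is feasible, then
\[
\sum_t\E\,m(z^t)\ge y-(1-\ln2)-2\sigma.
\]
\end{lemma}

\begin{proof}
Let $\lambda_t=\ln\max\{h_t,1\}\in[0,2x_t]$. Using $e^{-a}\le1-a+a^2/2$ for $a\ge0$,
\[
x_t-\E\,m(z^t)=\E(2z^t-1)^+=2x_t-1+h_te^{-2x_t}\le2x_t-1+e^{-(2x_t-\lambda_t)}\le\lambda_t+2x_t^2 .
\]
By Lemma~\ref{lem:lp}, $\sum_t\lambda_t\le\ln(e/2)$.
\end{proof}

\subsection{Stochastic AdWords}

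\begin{theorem}\label{thm:adwords}
For every feasible allocation, Paired Rounding has convergence rate $g(y)=e^{-y}(1-r^2/64)$, where $r=(y-0.4)^+$. The resulting competitive ratio is at least $0.634$.
\end{theorem}

The rate in~\cite{CHS} is $e^{-y}\big(1-\frac14D(r'/4)\big)^2$ with $r'=(y-0.417)^+\le r$. This is at least $g(y)$, because $D(a)\le a^2/2$.

\begin{proof}
Here $\kappa=\beta=b$, so $s\le d$. Since $m$ is $1$-Lipschitz and $m(a)\le a$,
\[
b^2m(\mu)\ge b^2m(b\mu)-b^2(1-b)\mu\ge m(b\mu)-3b(1-b)\mu .
\]
Lemma~\ref{lem:cj} thus gives $2\omega\ge y-0.307-2\sigma-3d$.

We show that $\delta\ge r^2/64$ for $0<r\le0.6$. If $\sigma\ge r^2/30$, then $\delta\ge1-e^{-r^2/60}\ge r^2/64$. If $d\ge r/5$, then $\delta\ge D(r/5)\ge0.92\,r^2/50\ge r^2/64$. Otherwise $\sigma<0.012$ and $s<0.12$, so $\pi>0.86$ and $2\omega\ge0.4r+0.069\ge r/2$. Then $\delta\ge0.86\cdot0.9\,r^2/32\ge r^2/64$.

Finally, $g$ is continuously differentiable. Its second derivative is $e^{-y}$ for $y<0.4$, and $e^{-y}\big(1-(r^2-4r+2)/64\big)>0$ afterwards. So $g$ is convex, and the ratio is $1-g(1)>0.634$.
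\end{proof}

\subsection{Stochastic Display Ads}

\begin{theorem}\label{thm:display}
For every feasible allocation, Paired Rounding has convergence rate
\[
g(y)=\min\Big\{e^{-y},\ (1+\rho)e^{-y-\rho}+\frac{1-y}{15}\Big\},\qquad\rho=\frac{(y-0.44)^+}2 .
\]
The resulting competitive ratio is at least $0.644$.
\end{theorem}

\begin{proof}
Here $\kappa=1$ and $\beta\in\{0,1\}$. Thus $s\le\sum_t\E[(1-\beta^t)\mu^t]\le1-y$, and $\beta m(\mu)=m(\beta\mu)$. The sequence $\beta^t\mu^t\le\mu^t$ is feasible, so Lemma~\ref{lem:cj} gives $2\omega\ge y-0.307-2\sigma$.

Note that $D(\rho)\le D(0.28)<0.0326$. If $\sigma\ge0.0665$, then $\delta>0.0327>D(\rho)$. Otherwise $\omega\ge\rho$ and $\pi\ge1-2(1-y)$, so $\delta\ge D(\rho)-(1-y)/15$. Together with $\delta\ge0$, this proves the rate.

For $y\le0.9$, concavity gives $1-e^{-y}\ge0.65y$. On $[0.9,1]$, the second term of the minimum is convex, since $(1+\rho)e^{-3\rho}$ is. It is below $0.405$ at $y=0.9$ and below $0.356$ at $y=1$. Hence it is at most $1-0.644y$ on the whole interval.
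\end{proof}

\subsection{Multi-Way OCS for Adversarial AdWords}

Paired Rounding uses no information about future items. It therefore applies when an oblivious adversary fixes the bids and shares. Each step then has a single type, feasibility is not assumed, and $y$ may exceed $1$.

\begin{theorem}\label{thm:ocs}
In the adversarial model, Paired Rounding has convergence rate $g(y)=e^{-y}\big(1-\frac1{20}(1-e^{-y})^2\big)$. It yields a competitive ratio of $\frac{121}{240}>0.504$ for AdWords.
\end{theorem}

\begin{proof}
As before, $s\le d$. Since each step has one type, $m(\mu)\ge\mu(1-\mu)$ gives $2\omega\ge y-d-\sigma$.

Let $u=1-e^{-y}$, and suppose that the first two terms of $\delta$ are below $u^2/20$. The first gives $\sigma<u^2/9$. The second gives $d<0.36u$, because $D(0.36u)\ge u^2D(0.36)\ge u^2/20$. Hence $\pi\ge1-0.54u$. From $y\ge u+u^2/2+u^3/3$ we get $\omega\ge0.32up$, where $p=1+0.6u+0.5u^2\le2.1$. Consequently
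\[
\pi D(\omega)\ge0.0512\,u^2p^2(1-0.54u)(1-0.45u)\ge0.0512\,u^2\big(p\,(1-u/2)\big)^2\ge u^2/20,
\]
where we used $p\,(1-u/2)=1+0.1u+0.2u^2-0.25u^3\ge1$. This proves the rate.

The ratio follows by the usual Balance argument~\cite{DJ,Gao,CHS}. The function
\[
\varphi(y)=\tfrac1{20}\big(\tfrac{19}2e^{-y}+\tfrac43e^{-2y}-\tfrac34e^{-3y}\big)
\]
is positive and decreasing, with $\varphi-\varphi'=-g'$ and $\varphi(0)=\frac{121}{240}$. At step $t$, choose the shares that maximize the increase $G_t$ of $\sum_jB_j\int_0^{y_j}\varphi$, where $y_j$ is agent $j$'s running total. The increase is concave in the shares, so $G_t$ is at least the largest partial derivative at the maximizer. Thus $G_t\ge B_jb_j^t\varphi(y_j)$ for every $j$, with $y_j$ now the final total. The expected value of the rounding is at least
\[
\sum_jB_j\big(1-g(y_j)\big)=\sum_tG_t+\sum_jB_j\big(\varphi(0)-\varphi(y_j)\big).
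\]
Suppose the optimum gives agent $j$ value $V_j\le B_j$. Its items contribute at least $V_j\varphi(y_j)$ to the first sum, and $j$ contributes at least $V_j(\varphi(0)-\varphi(y_j))$ to the second. The total is at least $\varphi(0)\,\OPT$.
\end{proof}

\end{document}
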